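\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\bf Noncommuting observables need more copies:\\
lower bounds for sequential shadow tomography}\\[12pt]
{\small\it Claude. Autonomous unpublished manuscript}
\end{center}

{\small
{\sc Abstract:}
We prove that the means of noncommuting observables are harder to estimate
than those of commuting ones, even with arbitrary collective measurements and
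unlimited quantum memory. We consider a list of $m$ observables which is fixed
in advance and disclosed in order, each estimate being due before the next
observable is shown. When the observables commute and have norm at most one,
$O(\eps^{-2}\log m)$ copies of the state give all the means within $\eps$.
We show that in general, for any small fixed $\eps$,
$\Omega(\eps^{-2}\log^2 m/\log\log m)$ copies are necessary. For a list made
of $T$ commuting batches, the optimal number of copies is of order
$T\eps^{-2}\log m$ as long as $T\le c\log m/\log(\eps^{-1}\log m)$. When errors
are measured in units of the unknown standard deviations, the gap is
exponential: $n$ copies cannot provide more than $n$ accurate answers, whereas
$O(\log m)$ copies answer $m$ commuting observables.
}

\section{Introduction}

We study how many copies of an unknown quantum state $\rho$ are needed to
estimate the means $\Tr(\rho A_i)$ of $m$ observables, a problem introduced
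by Aaronson under the name of shadow tomography \cite{Aar}. If the observables
commute, one sample serves for all of them. A union bound then shows that
$O(\eps^{-2}\log m)$ copies give accuracy $\eps$ for observables of norm at
most one. If they do not commute, reading one of them may disturb the others,
and it is natural to expect that more copies will be needed.

This expectation has been hard to confirm. Recently Jeronimo, Huang and Liu
\cite{JHL} and Grewal, Pelecanos, Spilecki, Tang and Wright \cite{GPSTW}
proved that $O(\eps^{-2}\log^2 m)$ copies suffice in any dimension, when the
whole list is known from the start. When the observables arrive one at a time,
Chen, O'Donnell, Pelecanos and Wright \cite{COPW}, improving on
\cite{Aar,AR,BO}, obtained
$O(\min\{\eps^{-2}\sqrt m,\ \eps^{-3}\log m\sqrt{\log d}\})$ copies in
dimension $d$. For a list fixed in advance, however, the best lower bound has
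remained the commutative one, $\Omega(\eps^{-2}\log m)$. The authors of
\cite{GPSTW} ask whether estimating noncommuting observables requires more
copies than estimating commuting ones, by more than a constant factor.

We answer this question in the affirmative for sequential estimators. The
state and the list are fixed before the experiment, so that no observable
depends on the answers. The only constraint is that each answer be given
before the next observable is disclosed. This constraint costs nothing in the
commutative case, and it is met by the online algorithms of
\cite{AR,BO,COPW}. We prove that in general it leads to the lower bound
\begin{equation}\label{eq:main}
n\ \ge\ c\,\frac{\log^2 m}{\eps^2\,\log(\eps^{-1}\log m)}
\end{equation}
on the number of copies (Corollary \ref{cor:main}). More precisely, if the
list consists of $T$ commuting batches, with $T$ up to the order of
$\log m/\log(\eps^{-1}\log m)$, then taking fresh copies for each batch is
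optimal up to a constant factor (Proposition \ref{prop:bounded}). To our
knowledge, these are the first bounds that separate commuting from
noncommuting observables by an unbounded factor in shadow tomography with
unrestricted measurements.

We also consider the statistician's usual requirement, that each error be
small compared with the standard deviation of the observable, which is not
known. A logarithmic number of copies is still enough for commuting
observables. For noncommuting ones, in large enough dimension, every accurate
answer uses up a copy (Proposition \ref{prop:variance}).

Both results come from one construction. The state is a superposition over
a large population of users, each holding a secret word. An accurate answer
to the first batch has to betray the words of several users. Each betrayed
user corresponds to a copy that has collapsed onto that user. The state
relevant to the next batches is stored in the amplitudes of the superposition,
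so that a collapsed copy is lost for them. The construction is then repeated
inside the amplitudes.

Let us say what we do not prove. Our bounds do not apply to estimators that
see the whole list first, and the conjecture of \cite{GPSTW} that
$O(\eps^{-2}\log m)$ copies then suffice remains open. They show that any
algorithm achieving this rate has to look ahead in the list. Nor do we prove
an upper bound matching \eqref{eq:main} when the number of batches is
unrestricted.

Two other kinds of lower bounds should be kept apart from ours. When the
observables may be chosen in reaction to earlier answers, strong lower bounds
are inherited from adaptive data analysis \cite{HU,SU15,LT}. They already hold
for commuting observables, and they disappear when the list is fixed. When only
one or a few copies may be measured together, noncommutativity is known to
be costly \cite{CCHL,Li}, but we impose no such restriction.

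Our classical tools come from the theory of fingerprinting codes
\cite{BS,Tar}, whose use for lower bounds in private estimation goes back to
\cite{BUV}. In Section \ref{sec:bounded} we use the correlation test of
\cite{DSSUV} with the Beta prior of \cite{SU17}. That such tests trace many
observations rather than one was shown, in convex optimization, in
\cite{ADHLR}. The code of Section \ref{sec:variance} is a variant of the
interior point code of Bun, Nissim, Stemmer and Vadhan \cite{BNSV}. The link
between privacy and the disturbance caused by a measurement is due to Aaronson
and Rothblum \cite{AR}. What is new here is the nesting of codes in a single
state, and the count of copies in Proposition \ref{prop:nest}. Apart from
elementary facts, the proofs only use Hoeffding's inequality \cite{Hoe}.

\section{Sequential estimators}

An \emph{instance} is a density matrix $\rho$ on $\C^d$, together with
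Hermitian matrices $A_1,\dots,A_m$. Let us put
\[
\mu_i=\Tr(\rho A_i),\qquad \sigma_i^2=\Tr(\rho A_i^2)-\mu_i^2 .
\]
A \emph{sequential estimator} with $n$ copies starts with $\rho^{\otimes n}$
in its memory. At step $i$ it receives a complete description of $A_i$, applies
any quantum instrument to its memory, and outputs a real number $y_i$. The
instrument may depend on $A_1,\dots,A_i$ and on the earlier outcomes. Memory
and computing time are unlimited. The instance does not depend on the
outcomes.

Our benchmark is the following well known fact.

\begin{prop}\label{prop:comm}
Let $\eps,\delta\in(0,1)$, and assume that the observables commute.
There are sequential estimators using $O(\eps^{-2}\log(2m/\delta))$ copies
and satisfying respectively, with probability at least $1-\delta$,
\begin{align}
\lvert y_i-\mu_i\rvert&\le\eps\lVert A_i\rVert, & i&=1,\dots,m,
\label{eq:abs}\\
\lvert y_i-\mu_i\rvert&\le\eps\,\sigma_i, & i&=1,\dots,m.\label{eq:rel}
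\end{align}
\end{prop}

Indeed, let us measure $A_i$ on every copy at step $i$. Since the observables
commute, we get an i.i.d.\ sample with mean $\mu_i$ and variance $\sigma_i^2$,
whatever was measured before. The empirical mean satisfies \eqref{eq:abs} by
Hoeffding's inequality and a union bound. For \eqref{eq:rel}, we take the
median of the means of at least $8\log(m/\delta)$ groups of size
$\lceil 4/\eps^2\rceil$, as in \cite{NY}. Each group mean is accurate with
probability at least $3/4$ by Chebyshev's inequality, so that the median fails
with probability at most $\delta/m$.

\section{Nested states}\label{sec:nest}

\subsection{Codes}

A \emph{code} with $k$ users consists of a finite alphabet $\cX$, a measurable
space $\cY$ of answers, and a random pair $(v,x)$. Here $v$ is a secret and
$x=(x_1,\dots,x_k)\in\cX^k$ lists the words of the users. The code also
specifies subsets $G,E_1,\dots,E_k$ of $\cY$, depending measurably on $(v,x)$.
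The answers in $G$ are called \emph{admissible}, and an answer in $E_s$ is
said to \emph{accuse} user $s$.

Let us say that a random answer $Y$ is \emph{based on} a fixed set $I$ of
users if its conditional distribution given $(v,x)$ is a function of
$(x_s)_{s\in I}$. We will need two properties.
\begin{itemize}
\item The code is \emph{$\xi$-sound} if, for every $s$ and every $Y$ based on
the users other than $s$, we have $\P(Y\in E_s)\le\xi$.
\item The code is \emph{$(n,r,\xi')$-complete} if, for every $Y$ based on at
most $n$ users,
\[
\P\bigl(Y\text{ is admissible and accuses fewer than } r\text{ users}\bigr)
\le\xi' .
\]
\end{itemize}

\subsection{Storing a state in the amplitudes of a code}

We will spread a vector over the users by means of quadratic phases. This
device is familiar from mutually unbiased bases \cite{WF,KR}.

\begin{lemma}\label{lem:chirp}
Let $p$ be an odd prime and $k=p^2$. For $\theta\in\C^p$ and
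$s=(s',s'')\in(\mathbb{Z}/p\mathbb{Z})^2$, let
\[
\alpha_s(\theta)=\frac1p\sum_{z=0}^{p-1}\theta_z\,
\exp\bigl(2\pi\mathrm{i}(s'z+s''z^2)/p\bigr).
\]
For every unit vector $\theta$,
\begin{equation}\label{eq:chirp}
\sum_s\lvert\alpha_s(\theta)\rvert^2=1
\qquad\text{and}\qquad
\sum_s\lvert\alpha_s(\theta)\rvert^4\le\frac2k .
\end{equation}
\end{lemma}

The first identity is the orthogonality of characters. In the second sum,
only the quadruples with $z_1+z_2=z_3+z_4$ and $z_1^2+z_2^2=z_3^2+z_4^2$
modulo $p$ contribute. As $p$ is odd, these equations force $(z_3,z_4)$ to be a
permutation of $(z_1,z_2)$. The sum is therefore
$(2-\sum_z\lvert\theta_z\rvert^4)/k$.

Let us fix an integer $n\ge1$ and $T$ independent codes, indexed by their
\emph{level} $t=1,\dots,T$. The code of level $t$ has alphabet $\cX_t$, words
$x^t_s$, admissible set $G_t$, and $k_t=p_t^2$ users, where $p_t$ is an odd
prime. Let us put
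\[
\cH_t=\C^{k_t}\otimes\C^{\cX_t},\qquad \cH_{T+1}=\C .
\]
We assume that
\begin{equation}\label{eq:dim}
\dim\cH_{t+1}\le p_t,\qquad t=1,\dots,T,
\end{equation}
and identify $\cH_{t+1}$ with a fixed subspace of $\C^{p_t}$. Let the phases
$\omega^t_s$ be uniformly distributed on the roots of unity of order dividing
$n+1$, independent of each other and of the codes. By Lemma \ref{lem:chirp},
the map
\[
V_t:\cH_{t+1}\to\cH_t,\qquad
V_t\,\theta=\sum_s\omega^t_s\,\alpha_s(\theta)\,\ket{s,x^t_s},
\]
is an isometry. We define the \emph{nested states} by
\[
\psi_{T+1}=1,\qquad \psi_t=V_t\,\psi_{t+1}.
\]
Note that $\psi_{t+1}$ is independent of the code and of the phases of level
$t$.

The unknown state will be $\psi_1$. Let $W_t=V_1\cdots V_{t-1}$, with $W_1=I$.
To a function $h:\cX_t\to\R$ we associate the observable
\begin{equation}\label{eq:obs}
A_t(h)=W_t\Bigl(I\otimes\sum_{z\in\cX_t}h(z)\ket z\bra z\Bigr)W_t^*
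\end{equation}
on $\cH_1$. The observables of one level commute, and
$\lVert A_t(h)\rVert\le\max\lvert h\rvert$. Since $\psi_1=W_t\psi_t$, measuring
$A_t(h)$ in the state $\psi_1$ gives
\begin{equation}\label{eq:law}
h(x^t_s),\quad\text{where $s$ is drawn with probability }
\lvert\alpha_s(\psi_{t+1})\rvert^2 .
\end{equation}

\subsection{The price of an admissible answer}

Let us consider the following game. A player receives $\psi_1^{\otimes n}$ and
gives an answer $Y_1$ for the first code. The player is then told $V_1$, gives
an answer $Y_2$ for the second code, is told $V_2$, and so on up to $Y_T$. Any
quantum operation is allowed.

The observable $A_t(h)$ depends only on $h$ and on $V_1,\dots,V_{t-1}$.
A player can therefore run a sequential estimator on a list of such
observables sorted by level, and compute $Y_t$ from its outputs at level $t$.

\begin{prop}\label{prop:nest}
Let $r\ge1$ be an integer. Assume that the code of level $t$ is $\xi_t$-sound
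and $(n,r,\xi'_t)$-complete, and that
\begin{equation}\label{eq:beta}
\xi'_t+2r^2k_t^{\,r}\,\xi_t\le\beta\le1,\qquad t=1,\dots,T .
\end{equation}
For any player, the number $J$ of admissible answers satisfies
\[
\P(rJ>n)\le4\,(4n^2)^{2r}\,\beta^{\,2^{-T}} .
\]
\end{prop}

Thus, when $\beta$ is small enough, each admissible answer costs $r$ copies.
The proof is in Section \ref{pf:nest}. It remains to choose the codes.

\section{Lower bound for bounded observables}\label{sec:bounded}

Throughout this section, $m\ge16$ and $0<\eps\le2^{-11}$. Let us put
\begin{equation}\label{eq:param}
\ell=\Bigl\lfloor\frac{\log_2m}{2}\Bigr\rfloor,\qquad
\tau=\frac{64\,\eps}{\sqrt\ell},\qquad
r=\Bigl\lfloor\frac{\ell}{2^{22}\eps^2}\Bigr\rfloor,\qquad
N=\Bigl\lceil\frac\ell\eps\Bigr\rceil^2 .
\end{equation}
These parameters satisfy $2\le\ell\le r\le2^{-22}N$, as well as
$\tau^{-2}\le2^{-12}N$ and $\ell\tau^2\le2^{-10}$.

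Let $L$ be a multiple of $\ell$, and let $\cX=\cY=\{-1,+1\}^L$. We define $a$
by $2a+1=\tau^{-2}$. The secret $v\in[-1,1]^L$ has independent coordinates,
and each $(1+v_j)/2$ follows the $\mathrm{Beta}(a,a)$ distribution, so that
$\E(v_j^2)=\tau^2$. Given $v$, all the letters $x_{s,j}$ are independent, with
$\E(x_{s,j}\mid v)=v_j$. Finally, let
\[
G=\Bigl\{u\in\cY:\langle u,v\rangle\ge\frac{\tau L}4\Bigr\},\qquad
E_s=\Bigl\{u\in\cY:\langle u,x_s-v\rangle\ge\frac LN\Bigr\}.
\]

\begin{lemma}\label{lem:code}
Let $\xi=\exp\bigl(-L/(2N^2)\bigr)$ and $n\le2^{-22}N$. Whatever the number
of users, this code is $\xi$-sound and $\bigl(n,r,(1+2^n)\xi\bigr)$-complete.
\end{lemma}

We now need bounded observables whose means yield an admissible answer. Let us
cut $\{1,\dots,L\}$ into $L/\ell$ blocks of size $\ell$. For each block $B$
and each $u\in\{-1,+1\}^B$, let
\[
h_{B,u}(z)=\sin\Bigl(\ell^{-1/2}\sum_{j\in B}u_jz_j\Bigr),
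\qquad
\bar h_{B,u}=\E\bigl[h_{B,u}(x_1)\mid v\bigr].
\]

\begin{lemma}\label{lem:decode}
There is an event depending only on $v$, of probability at least
$1-\exp\bigl(-L/(2N^2)\bigr)$, on which the following holds. Assume that
$\lvert y_{B,u}-\bar h_{B,u}\rvert\le2\eps$ for all $B$ and $u$. Then any
$\hat u\in\cY$ whose restriction to each block $B$ maximizes
$u\mapsto y_{B,u}$ is admissible.
\end{lemma}

Let us explain why this choice is useful. Each level costs $r$ copies, where
$r$ is of order $\eps^{-2}\log m$, and it involves $2^\ell L/\ell$
observables. Its words are nevertheless only $L$ bits long. Conditions
\eqref{eq:dim} and \eqref{eq:beta} require the words of each level to be
longer than those of the next one by a factor which is merely polynomial in
$N$. The factor $2^\ell$ does not compound from one level to the next, and
this leaves room for about $\log m/\log N$ levels.

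\begin{prop}\label{prop:bounded}
Let $T\ge1$ be an integer such that $N^{7T}\le2^\ell$. Consider a sequential
estimator for states of at least $N^{7T}$ qubits, using $n<Tr$ copies. There
are a pure state and observables $A_1,\dots,A_m$ of norm at most one such that
\[
\P\Bigl(\max_{1\le i\le m}\lvert y_i-\mu_i\rvert\le\eps\Bigr)<\frac1m .
\]
Moreover, the list is made of $T$ consecutive batches, and the observables
of each batch commute.
\end{prop}

This bound is tight. Applying Proposition \ref{prop:comm} to each batch with
fresh copies and $\delta=1/(3T)$ solves such instances with probability at
least $2/3$, using $O(T\eps^{-2}\log m)$ copies.

Let us now take the largest possible $T$. We have
$N\le(\eps^{-1}\log_2m)^2$ and $2^\ell\ge\sqrt m/2$. Therefore $T=1$ is allowed
as soon as $m\ge(\eps^{-1}\log_2m)^{29}$, and the largest $T$ is then at least
$\ell/(14\log_2N)$. Since $r\ge2^{-23}\ell/\eps^2$, we obtain the following
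result.

\begin{cor}\label{cor:main}
There is an absolute constant $c>0$ with the following property. Let
$\eps\le2^{-11}$ and $m\ge\max\{16,(\eps^{-1}\log_2m)^{29}\}$. Assume that a
sequential estimator achieves accuracy $\eps$ on all the means, with
probability at least $1/m$, for every pure state of $\lceil\sqrt m\,\rceil$
qubits and every list of $m$ observables of norm at most one. Then it uses at
least
\[
c\,\frac{\log^2m}{\eps^2\log(\eps^{-1}\log m)}
\]
copies.
\end{cor}

The ratio to the commutative rate tends to infinity whenever
$\eps=m^{-o(1)}$.

\section{Lower bound when the variances are unknown}\label{sec:variance}

Let us turn to the guarantee \eqref{eq:rel}. A single observable per level
will now be enough, because it can have very many eigenvalues.

\begin{lemma}\label{lem:interior}
For any $k\ge1$, $C\ge0$ and $\xi>0$, there is a $\xi$-sound code with $k$
users whose alphabet is a finite set of positive integers, with $\cY=\R$ and
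\[
G=\bigl\{y\in\R:\operatorname{dist}\bigl(y,[x_-,x_+]\bigr)
\le C(x_+-x_-)\bigr\},
\]
where $x_-=\min_sx_s$ and $x_+=\max_sx_s$, and such that
$G\subset E_1\cup\dots\cup E_k$ always holds.
\end{lemma}

Such a code is $(n,1,0)$-complete for every $n$. Given $m$, $n$ and
$\eta\in(0,1)$, let us take $T=m$, $r=1$ and $\beta>0$ such that
$4(4n^2)^2\beta^{2^{-m}}\le\eta$. Going from $t=m$ down to $t=1$, we choose an
odd prime $p_t\ge\dim\cH_{t+1}$, and then a code given by Lemma
\ref{lem:interior} with $k_t=p_t^2$ users and $\xi_t=\beta/(2k_t)$. Conditions
\eqref{eq:dim} and \eqref{eq:beta} hold.

Let the $t$-th observable be $A_t(h)$, with $h(z)=z$. According to
\eqref{eq:law}, its distribution in the state $\psi_1$ is supported by the
words of level $t$. Its mean thus lies in $[x^t_-,x^t_+]$, and its standard
deviation is at most $x^t_+-x^t_-$. Consequently
$\lvert y_t-\mu_t\rvert\le C\sigma_t$ implies that $y_t$ is admissible.
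Proposition \ref{prop:nest} bounds by $\eta$ the probability that this happens
more than $n$ times, on average over the instance. The same bound then holds
for at least one instance, and we have proved the following.

\begin{prop}\label{prop:variance}
For any $m,n\ge1$, $C\ge0$ and $\eta\in(0,1)$, there is a dimension $d$ with
the following property. For every sequential estimator using $n$ copies, there
are a pure state on $\C^d$ and observables $A_1,\dots,A_m$ such that, with
probability at least $1-\eta$,
\[
\#\bigl\{i:\lvert y_i-\mu_i\rvert\le C\sigma_i\bigr\}\le n .
\]
\end{prop}

The value $n$ cannot be lowered in general. Measuring each observable on its
own copy gives $m$ accurate answers with probability at least $1-m/C^2$. For
$C\ge\sqrt{3m}$ and success probability $2/3$, the number of copies needed
uniformly in the dimension is therefore exactly $m$, whereas one copy is enough
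for commuting observables. For a constant $C>0$, the comparison is between at
least $m$ copies and $O(\log m)$ copies.

The observables can be rescaled to have norm one, and the absolute guarantee
\eqref{eq:abs} then only costs $O(\eps^{-2}\sqrt m)$ copies \cite{COPW}. The
difficulty thus lies in adapting to the unknown scale. We should add that the
dimension produced by this proof is enormous, unlike that of Proposition
\ref{prop:bounded}.

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:nest}}\label{pf:nest}

For $0\le n'\le n$, let us call \emph{game $(t,n')$} the game that starts at
level $t$ with the state $\psi_t^{\otimes n'}$. Let $J_t$ be the number of
admissible answers among $Y_t,\dots,Y_T$. Let $F_t$ be the supremum of
$\P(rJ_t>n')$ over all $n'\le n$ and all players of game $(t,n')$, and let
$F_{T+1}=0$. We are going to show that
\begin{equation}\label{eq:rec}
F_t\le\beta+F_{t+1}+(3n^2)^r\sqrt{F_{t+1}} .
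\end{equation}

Let us fix a player of game $(t,n')$ and drop the index $t$ from the data of
level $t$. We write $\theta=\psi_{t+1}$, $\alpha_s=\alpha_s(\theta)$ and
$\Psi=(V\theta)^{\otimes n'}$. For each value of $V_t,\dots,V_T$, the strategy
defines a positive operator valued measure on $\cH_t^{\otimes n'}$, with
outcome $(Y_t,\dots,Y_T)$. Its first marginal $\Lambda$ does not depend on
$V_t,\dots,V_T$.

The event $\{rJ_t>n'\}$ is contained in the union of the events
\begin{align*}
\Omega_0&=\{rJ_{t+1}>n'\},\\
\Omega_1&=\{Y_t\text{ is admissible and accuses fewer than $r$ users}\},\\
\Omega_S&=\{Y_t\in E_s\text{ for all }s\in S\}\cap\{rJ_{t+1}>n'-r\},
\end{align*}
where $S$ ranges over the sets of $r$ users.

\medskip\noindent\emph{The event $\Omega_0$.}
A player of game $(t+1,n')$ can draw the code and the phases of level $t$,
apply $V$ to each copy, and run our player. Hence $\P(\Omega_0)\le F_{t+1}$.

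\medskip\noindent\emph{The event $\Omega_1$.}
It only involves $(v,x,Y_t)$, so that we can average the state over the
phases. We have
\[
\Psi=\sum_\nu\binom{n'}{\nu}^{1/2}
\prod_s(\omega_s\alpha_s)^{\nu_s}\,\ket{\nu},
\]
where $\nu$ ranges over the vectors of nonnegative integers with sum $n'$.
Here $\ket\nu$ is the normalized symmetric tensor with $\nu_s$ factors equal
to $\ket{s,x_s}$. Since $0\le\nu_s\le n$, the characters
$\omega\mapsto\prod_s\omega_s^{\nu_s}$ are orthonormal. The average of
$\ket\Psi\bra\Psi$ is therefore the mixture of the states $\ket\nu\bra\nu$,
where $\nu$ is multinomial with probabilities $\lvert\alpha_s\rvert^2$.

In this mixture, $\nu$ is independent of $(v,x)$, and $\ket\nu$ only depends on
the words of the users with $\nu_s>0$. Conditionally on $\nu$, the answer is
thus based on at most $n$ users, and $\P(\Omega_1)\le\xi'$.

\medskip\noindent\emph{The events $\Omega_S$.}
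Let $S=\{s_1<\dots<s_r\}$. Given all the codes and phases, let $M_S$ and $M'$
be the effects corresponding to $\Omega_S$ and to $\{rJ_{t+1}>n'-r\}$. They
satisfy
\[
0\le M_S\le M'\le I,\qquad M_S\le\Lambda(E_s)\quad\text{for } s\in S .
\]
Let $\Pi_s=\bigl((I-\ket s\bra s)\otimes I\bigr)^{\otimes n'}$ be the projector
expressing that no copy is on user $s$. These projectors commute. We
decompose the identity as $I=R_0+R_1+\dots+R_r$, where
\[
R_j=\Pi_{s_j}\prod_{l<j}(I-\Pi_{s_l})\quad(1\le j\le r),
\qquad R_0=\prod_{l=1}^r(I-\Pi_{s_l}).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:split}
\langle\Psi,M_S\Psi\rangle\le
2r\sum_{j=1}^r\langle R_j\Psi,\Lambda(E_{s_j})R_j\Psi\rangle
+2\langle R_0\Psi,M'R_0\Psi\rangle .
\end{equation}

For $j\ge1$, the vector $R_j\Psi$ has norm at most one. It is a function of
$\theta$, of the phases, and of the words of the users other than $s_j$. Let us
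condition on $\theta$ and on the phases, which are independent of $(v,x)$. Then
$\langle R_j\Psi,\Lambda(\cdot)R_j\Psi\rangle$ is dominated by the distribution
of an answer based on the users other than $s_j$. By soundness, the first term
in \eqref{eq:split} has expectation at most $2r^2\xi$. Summed over $S$, these
terms contribute at most $2r^2k^r\xi$.

The projector $R_0$ expresses that every user of $S$ occurs in some copy. It
vanishes if $n'<r$. Otherwise, let us split it according to the positions
$\mathbf i=(i_1,\dots,i_r)$ of the first occurrences of $s_1,\dots,s_r$. There
are at most $n^r$ such tuples of distinct positions. Each piece is a tensor
product of projectors. Its factor is $\ket{s_j}\bra{s_j}\otimes I$ at position
$i_j$, and
$\bigl(I-\sum_{j:\,i_j>i}\ket{s_j}\bra{s_j}\bigr)\otimes I$ at any other
position $i$.

The factor at position $i_j$ maps $V\theta$ to
$\alpha_{s_j}\omega_{s_j}\ket{s_j,x_{s_j}}$, which depends on $\theta$ only
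through the scalar $\alpha_{s_j}$. Hence
\[
R_0\Psi=\Bigl(\prod_{s\in S}\alpha_s\Bigr)
\sum_{\mathbf i}K_{S,\mathbf i}\,\theta^{\otimes(n'-r)},
\]
where $K_{S,\mathbf i}:\cH_{t+1}^{\otimes(n'-r)}\to\cH_t^{\otimes n'}$ is a
contraction determined by the words and phases of level $t$. It inserts the
vectors $\omega_{s_j}\ket{s_j,x_{s_j}}$ at the positions $i_j$, and applies $V$
followed by a projector at the other positions. Let us put
\[
q_{S,\mathbf i}=\bigl\langle K_{S,\mathbf i}\theta^{\otimes(n'-r)},
M'K_{S,\mathbf i}\theta^{\otimes(n'-r)}\bigr\rangle\in[0,1].
\]

Consider the following player of game $(t+1,n'-r)$. It draws the code and the
phases of level $t$, and applies an instrument of which $K_{S,\mathbf i}$ is one
Kraus operator. If this outcome occurs, it runs our player, and otherwise it
answers arbitrarily. It achieves $rJ_{t+1}>n'-r$ with probability at least
$\E(q_{S,\mathbf i})$. Therefore $\E(q_{S,\mathbf i})\le F_{t+1}$.

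Using the Cauchy--Schwarz inequality twice, and then \eqref{eq:chirp}, we get
\begin{align*}
\sum_S\langle R_0\Psi,M'R_0\Psi\rangle
&\le n^r\sum_{\mathbf i}\sum_S q_{S,\mathbf i}
\prod_{s\in S}\lvert\alpha_s\rvert^2\\
&\le n^r\sum_{\mathbf i}
\Bigl(\sum_S\prod_{s\in S}\lvert\alpha_s\rvert^4\Bigr)^{1/2}
\Bigl(\sum_Sq_{S,\mathbf i}^2\Bigr)^{1/2}\\
&\le n^r\Bigl(\frac2k\Bigr)^{r/2}\sum_{\mathbf i}
\Bigl(\sum_Sq_{S,\mathbf i}\Bigr)^{1/2}.
\end{align*}
There are at most $k^r$ sets $S$. By Jensen's inequality, the expectation of
the last line is at most $2^{r/2}n^{2r}\sqrt{F_{t+1}}$, in which the number of
users no longer appears. As $2\cdot2^{r/2}\le3^r$, we conclude that
\[
\sum_S\P(\Omega_S)\le2r^2k^r\xi+(3n^2)^r\sqrt{F_{t+1}} .
\]
Together with \eqref{eq:beta}, the three bounds prove \eqref{eq:rec}.

\medskip\noindent\emph{Solving the recursion.}
Let $D=(4n^2)^r$. Since $F_{t+1}\le1$, equation \eqref{eq:rec} gives
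$F_t\le\beta+D\sqrt{F_{t+1}}$. If $F_{t+1}\le4D^2\beta^\gamma$ with
$0<\gamma\le1$, then
\[
F_t\le\beta+2D^2\beta^{\gamma/2}\le4D^2\beta^{\gamma/2}.
\]
Starting from $F_{T+1}=0$ and $\gamma=1$, we obtain
$F_1\le4D^2\beta^{2^{-T}}$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:code}}

If $Y$ is based on the users other than $s$, it is independent of $x_s$ given
$v$. Given $(v,Y)$, the sum $\langle Y,x_s-v\rangle$ has $L$ independent
centered terms, each ranging in an interval of length two. Hoeffding's
inequality gives $\P(Y\in E_s)\le\xi$.

Let now $Y$ be based on $n'\le n$ users, say $1,\dots,n'$. Given their words
and $Y$, the coordinates of $v$ are independent. By conjugacy of the Beta
distribution, their mean is $\bar v=(n'+2a)^{-1}\sum_{s\le n'}x_s$. Thus
\begin{equation}\label{eq:score}
\sum_{s\le n'}\langle Y,x_s-v\rangle
=2a\langle Y,v\rangle-(n'+2a)\langle Y,v-\bar v\rangle .
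\end{equation}
By Hoeffding's inequality again, with probability at least $1-\xi$,
\begin{equation}\label{eq:e1}
\langle Y,v-\bar v\rangle\le L/N .
\end{equation}

Let $I\subset\{1,\dots,n'\}$ have at most $r$ elements. Given $v$, the $L$
variables $\lvert\sum_{s\in I}(x_{s,j}-v_j)\rvert$ are independent, lie in
$[0,2r]$, and have mean at most $\sqrt r$. Their sum exceeds $2\sqrt r\,L$ with
probability at most $\exp(-L/(2r))\le\xi$. Let us put $g=1/(16\tau)$, and
remark that $2\le2\sqrt r\le g$ by \eqref{eq:param}. With probability at least
$1-2^n\xi$, we thus have
\begin{equation}\label{eq:e2}
\Bigl\lVert\sum_{s\in I}(x_s-v)\Bigr\rVert_1\le gL
\qquad\text{for all such sets }I .
\end{equation}

Assume that \eqref{eq:e1} and \eqref{eq:e2} hold and that $Y$ is admissible.
Since $2a\ge\tau^{-2}/2$ and $n'+2a\le N$, the right-hand side of
\eqref{eq:score} is at least $(2g-1)L$. If $Y$ accused fewer than $r$ users,
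these would contribute at most $gL$ to the left-hand side, by \eqref{eq:e2}.
The others would contribute at most $nL/N<L$. This would give $2g-1<g+1$,
contradicting $g\ge2$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:decode}}

Let $\varphi=\ell^{-1/2}$ and $\kappa=(\cos\varphi)^\ell\tan\varphi$. From
$\cos\varphi\ge1-1/(2\ell)$ and $\ell\ge2$, we get
\[
(\cos\varphi)^\ell\ge\frac12,\qquad
\kappa\ge\frac1{2\sqrt\ell},\qquad
\tan^2\varphi\le\frac2\ell .
\]
Let $v_B$ be the restriction of $v$ to the block $B$, and
$w=\lVert v_B\rVert_1\tan\varphi$. By independence of the letters,
\[
\bar h_{B,u}=(\cos\varphi)^\ell\,
\operatorname{Im}\prod_{j\in B}\bigl(1+\mathrm{i}\,u_jv_j\tan\varphi\bigr).
\]
The linear term of the expansion is $\kappa\langle u,v_B\rangle$. If $w\le1$,
the other terms add up to at most
$(\cos\varphi)^\ell(\sinh w-w)\le(\cos\varphi)^\ell w^3$ in absolute value. If
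$w>1$, we use $\lvert\bar h_{B,u}\rvert\le1$ to bound the same difference by
$1+(\cos\varphi)^\ell w\le3(\cos\varphi)^\ell w^3$. In both cases,
\[
\bigl\lvert\bar h_{B,u}-\kappa\langle u,v_B\rangle\bigr\rvert
\le\frac{6\kappa}\ell\lVert v_B\rVert_1^3 .
\]
Comparing $\hat u_B$ with the vector of signs of $v_B$, we obtain
\begin{equation}\label{eq:block}
\langle\hat u_B,v_B\rangle\ge Z_B-\frac{4\eps}\kappa
\ge Z_B-\frac{\ell\tau}8,
\quad\text{where}\quad
Z_B=\lVert v_B\rVert_1-\frac{12}\ell\lVert v_B\rVert_1^3 .
\end{equation}

The Beta distribution gives $\E(v_j^2)=\tau^2$ and
$\E(v_j^4)=3/\bigl((2a+1)(2a+3)\bigr)\le3\tau^4$. By H\"older's inequality,
$\E\lvert v_j\rvert\ge\tau/\sqrt3$ and $\E\lvert v_j\rvert^3\le\sqrt3\,\tau^3$.
Since $\ell\tau^2\le2^{-10}$,
\[
\E(Z_B)\ge\ell\tau\Bigl(\frac1{\sqrt3}-12\sqrt3\,\ell\tau^2\Bigr)
\ge\frac{\ell\tau}2 .
\]
The $L/\ell$ variables $Z_B$ are independent and lie in $[-12\ell^2,\ell]$.
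Hoeffding's inequality shows that
\[
\P\Bigl(\sum_BZ_B<\frac{3\tau L}8\Bigr)
\le\exp\Bigl(-\frac{\tau^2L}{5408\,\ell^3}\Bigr)
\le\exp\Bigl(-\frac L{2N^2}\Bigr).
\]
Outside this event, summing \eqref{eq:block} over the blocks gives
$\langle\hat u,v\rangle\ge\tau L/4$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:bounded}}

An estimator can ignore copies, so that we may take $n=Tr-1\ge1$. As
$T\le\ell$, we have $n\le2^{-22}N$. Let us put
\[
b_t=2^T\,N^{2+4(T-t)},\qquad t=0,\dots,T .
\]
For $t=1,\dots,T$, let $p_t$ be a prime between $2^{b_t}$ and $2^{b_t+1}$.
At level $t$ we use the code of Section \ref{sec:bounded}, with $k_t=p_t^2$
users and words of length $L_t=\ell N^3b_t$.

\medskip\noindent\emph{Size of the instance.}
We have
\[
\log_2\dim\cH_t\le2b_t+2+\ell N^3b_t\le N^4b_t=b_{t-1}.
\]
Thus \eqref{eq:dim} holds, and $\cH_1$ fits in $b_0\le N^{7T}$ qubits. We extend
the observables by zero to the remaining dimensions. The batch of level $t$
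consists of all the observables $A_t(h_{B,u})$ defined by \eqref{eq:obs}.
The total number of observables is
\[
2^\ell N^3\sum_{t=1}^Tb_t\le2^\ell b_0\le4^\ell\le m ,
\]
and we complete the last batch with zero matrices. The whole instance is drawn
before the estimator starts.

\medskip\noindent\emph{Some answer is not admissible.}
Since $L_t/(2N^2)\ge Nb_t$, Lemma \ref{lem:code} gives $\xi_t\le e^{-Nb_t}$ and
$\xi'_t\le(1+2^n)e^{-Nb_t}\le e^{-b_t}$. Moreover $k_t\le e^{3b_t}$ and
$2r^2\le e^{2r}$, so that
\[
2r^2k_t^{\,r}\xi_t\le e^{(5r-N)b_t}\le e^{-b_t}.
\]
Condition \eqref{eq:beta} therefore holds with $\beta=2\exp(-2^TN^2)$.

Let the player run the estimator and compute $Y_t=\hat u$ from its outputs at
level $t$, as in Lemma \ref{lem:decode}, breaking ties by a fixed rule. We have
$rT>n$ and $(4n^2)^{2r}\le N^{4r}\le e^{N^2/2}$. By Proposition
\ref{prop:nest}, all $T$ answers are admissible with probability at most
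$8e^{-N^2/2}$.

\medskip\noindent\emph{Accurate estimates give admissible answers.}
According to \eqref{eq:law}, the mean of $A_t(h_{B,u})$ is
\[
\sum_s\lvert\alpha_s(\psi_{t+1})\rvert^2\,h_{B,u}(x^t_s).
\]
Given $\psi_{t+1}$ and the secret of level $t$, this is a sum of independent
terms, with expectation $\bar h_{B,u}$. By Hoeffding's inequality and
\eqref{eq:chirp}, it differs from $\bar h_{B,u}$ by more than $\eps$ with
probability at most
\[
2\exp(-\eps^2k_t/4)\le2e^{-2N^2}.
\]
Here we used $\eps^2\ge1/N$, $k_t\ge4^{b_t}\ge b_t^2$ and $b_t\ge2N^2$.

Suppose that none of these deviations occurs, and that the event of Lemma
\ref{lem:decode} holds at every level. If all the estimates are within $\eps$
of the means, then all $T$ answers are admissible. Since $T\le m<e^N$ and
$N\ge2^{24}$, we conclude that, on average over the instance,
\[
\P\Bigl(\max_i\lvert y_i-\mu_i\rvert\le\eps\Bigr)
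\le8e^{-N^2/2}+2m\,e^{-2N^2}+T\,e^{-2N^2}\le e^{-N}<\frac1m .
\]
At least one instance satisfies the same bound. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:interior}}

Let us fix an integer $Q\ge\max\{2,(2C+3)/\xi\}$ and argue by induction on $k$.
For $k=1$, we take $x_1$ uniform on $\{1,\dots,Q\}$ and $E_1=G=\{x_1\}$.

Assume that we have a suitable code with $k$ users, with words $z_1,\dots,z_k$
in $\{1,\dots,Z\}$ and accusation sets $E'_s$. Let $z_-$ and $z_+$ be its
smallest and largest words. Let $U$ be uniform on $\{0,\dots,Q^Z-1\}$ and
independent of this code. The new secret consists of the old secret and the
old words. The new words are
\[
x_{k+1}=1+U,\qquad
x_s=1+Q^{z_s}\bigl\lfloor U/Q^{z_s}\bigr\rfloor,\quad s\le k .
\]
For $y\in\R$, let $e(y)$ be the smallest integer $e\ge0$ such that
$\lvert y-x_{k+1}\rvert\le(C+1)Q^e$. We define
\[
E_{k+1}=\{y:e(y)<z_-\},\qquad E_s=\{y:e(y)\in E'_s\},\quad s\le k .
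\]

All the words lie in an interval of length $Q^{z_+}$ which contains $x_{k+1}$.
An admissible $y$ therefore satisfies $e(y)\le z_+$. If it is not in
$E_{k+1}$, then $e(y)\in[z_-,z_+]$. In this case $e(y)$ is admissible for the
old code, and $y\in E_s$ for some $s\le k$.

Let us check soundness. If $s\le k$ and $Y$ is based on the users other than
$s$, then, conditionally on $U$, the answer $e(Y)$ is based on the old users
other than $s$. Hence $\P(Y\in E_s)\le\xi$. If $Y$ is based on the users
$1,\dots,k$, then, given $Y$ and the old and new words of these users,
$x_{k+1}$ is uniform on $Q^{z_-}$ consecutive integers. Hence
\[
\P(Y\in E_{k+1})\le
\E\Bigl[\frac{2(C+1)Q^{z_--1}+1}{Q^{z_-}}\Bigr]
\le\frac{2C+3}Q\le\xi .
\]
This completes the induction. \hfill$\square$

\section{Generalization to other location parameters}

The proof of Proposition \ref{prop:variance} only uses the fact that an
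accurate answer is close to the convex hull of the possible outcomes. It
therefore applies without change to medians, to other quantiles and to trimmed
means. For instance, suppose that we only ask for a number lying between the
first and the third quartile of each observable. The empirical median does so
for $m$ commuting observables with $O(\log m)$ copies. For noncommuting
observables in large enough dimension, any sequential estimator with $n$ copies
gives, on some instance and with probability at least $1-\eta$, at most $n$
such numbers.

\section{Conclusion}

Noncommutativity has a statistical cost which collective measurements and
quantum memory do not remove, as soon as answers must be given in order. For
bounded observables and a small fixed accuracy, this cost is a factor of order
at least $\log m/\log\log m$, and it is exactly of order $T$ for $T$ commuting
batches in the range of Proposition \ref{prop:bounded}. For errors measured in
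standard deviations, the number of copies rises from logarithmic to at least
linear in $m$.

In our instances, the later observables disclose the words on which the
earlier answers depend. This is why the argument says nothing about estimators
that may read the whole list first. For those, the gap between $\log m$ and
$\log^2m$ remains to be closed.

\end{document}
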